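# How much power can an RCT gain over prognostic score adjustment?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prognostic score adjustment is known to be efficient when the score converges to the true outcome regression. When it does not, one may hope to gain more power from covariate balancing, response-adaptive allocation or a more elaborate analysis. We show that these gains vanish once the historical control sample is large relative to the trial. From any protocol with $n$ participants that controls the type I error rate for a marginal effect, we construct a prognostic score using $m$ controls from the trial population. Simple randomization with this score matches the power of the protocol against local alternatives, up to an error that tends to zero as $n$ and $m/n$ grow. The comparison holds distribution by distribution, with no restriction on the dimension of the covariates or the complexity of the regression. If participants are assigned as they arrive, the error is $O(n/m+n^{-1/4}\sqrt{\log n})$, and the order $n/m$ cannot be improved. It follows that no design or analysis attains the semiparametric efficiency bound unless a consistent prognostic score can be learned.

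## 1. Introduction

There are several ways to make a randomized clinical trial (RCT) smaller. One can borrow historical outcomes, although strict type I error control rules out any gain when a uniformly most powerful test exists (Kopp-Schneider et al., 2020). One can balance covariates by minimization (Pocock and Simon, 1975), rerandomization (Morgan and Rubin, 2012) or discrepancy methods (Harshaw et al., 2024). One can also adapt the allocation to accumulating outcomes, or use machine learning in the analysis. Prognostic score adjustment is simpler than all of these. Treatment is assigned by coin flips, and the analysis adjusts for one prespecified prediction of the control outcome.

Schuler et al. (2022) proved that this method is efficient in linear models if the effect is constant and the score is consistent. Højbjerre-Frandsen, van der Laan and Schuler (2025) extended the result to marginal effects estimated with generalized linear models (GLMs), and based a power calculation on the prediction error of the score. The efficiency bound in these papers also holds for adaptive designs (Armstrong, 2022; Li and Simchi-Levi, 2026). Related power envelopes were derived by Hirano and Porter (2023) and Adusumilli (2023).

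However, the efficiency bound describes an analyst who knows the outcome regression, and with many covariates it may be far out of reach (Robins and Ritov, 1997). Mou et al. (2022) showed that the cost of learning the regression can be unavoidable under a given assignment mechanism. Cytrynbaum (2026) proved minimax lower bounds over designs for the unadjusted estimator and smoothness classes, and Li and Simchi-Levi (2026) obtained second-order minimax rates. These results leave open the question a sponsor faces: when the score is imperfect, how much better could some other valid trial do?

In this paper we answer that question by turning an arbitrary trial protocol into a learning algorithm. The approach has two precedents. Klaassen (1987) showed that an asymptotically linear estimator yields a consistent estimator of its influence function. In learning theory, tests are converted into predictors by boosting (Kothari and Livni, 2018; Hébert-Johnson et al., 2018). Here the protocol need not be asymptotically linear and may choose its own assignments, yet a number of controls proportional to $n$ suffices at any fixed accuracy.

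We begin with the setting and the prognostic test. We then state the comparison theorem and discuss its implementation. Finally, a high-dimensional example shows that the rate for sequential protocols is sharp. Proofs are in the appendices.

## 2. Setting and notation

The participants $(W_j,Y_j(0),Y_j(1))$, $j=1,\dots,n$, are independent and identically distributed. The covariates $W$ take values in an arbitrary measurable space. Outcomes lie in a finite set $\mathcal Y\subset[0,1]$, and larger values are better. This covers binary and ordinal endpoints, bounded counts, and bounded measurements recorded to finite precision. Write $A_j\in\{0,1\}$ for the assignment, $Y_j=Y_j(A_j)$, $S_j=2A_j-1$ and $s_a=2a-1$.

Let $\Psi_a=\mathbb E[Y(a)]$. The null hypothesis is $\Psi_1=\Psi_0$, which is the hypothesis of no effect for the difference, the ratio and the odds ratio alike. Fix $\alpha\in(0,1/2)$ and put $z=\Phi^{-1}(1-\alpha)$.

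A **protocol** consists of an independent random seed $U$, assignments
$$A_j=A_j(U,W_1,\dots,W_n,Y_1,\dots,Y_{j-1}),$$
and a decision $T\in\{0,1\}$ based on $U$ and all trial data. Early stopping is included, since later participants may be ignored. The protocol is **sequential** if $A_j$ does not depend on $W_{j+1},\dots,W_n$, as is usual in clinical trials. It is **valid** if $P(T=1)\le\alpha$ under every distribution with $\Psi_1=\Psi_0$. We denote its power by $\beta$.

Let $q_a(y\mid w)$ be the conditional law of $Y(a)$, and write $q=q_0$ and $\mu(w)=\mathbb E[Y(0)\mid W=w]$. Fix $K\ge1$ and two known distributions $\nu_0,\nu_1$ on $\mathcal Y$, which may be equal. Power is compared over the class $\mathcal S(K)$ of distributions, called **scenarios**, that satisfy the following conditions.

- **(A1)** $|\mathcal Y|\le n^K$, and $q(y\mid w)\ge\nu_a(y)/K$ for all $a,y,w$.
- **(A2)** $\sigma^2:=\mathbb E[\operatorname{Var}(Y(0)\mid W)]\ge1/K$.
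- **(A3)** $q_1=(1+u/\sqrt n)\,q$ with $|u(w,y)|\le K$, and $h:=\sqrt n(\Psi_1-\Psi_0)\ge1/K$.

The lower bound in (A1) holds, for example, if every participant has probability at least $1/K$ of a zero outcome. Condition (A3) places the effect on the scale for which trials are powered. It includes an additive effect of order $n^{-1/2}$ on the logit scale and also permits heterogeneous effects. No smoothness or sparsity is assumed.

A **control record** is an independent draw of $(W,Y(0))$. Norms and inner products of functions of $w$ are taken in $L^2$ of the law of $W$. The positive constants $c,C$ depend only on $K$ and $\alpha$ and may change from line to line.

## 3. Testing marginal effects with a prognostic score

A **score** is a function $\rho(w)\in[0,1]$. Its prediction error is
$$\kappa^2(\rho)=\mathbb E[(Y(0)-\rho(W))^2]=\sigma^2+\|\rho-\mu\|^2 .$$
The **prognostic test** assigns treatment by independent fair coins and rejects when
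$$\frac1{\sqrt n}\sum_{j=1}^nS_j\{Y_j-\rho(W_j)\}>z\hat\kappa+n^{-1/4},\qquad \hat\kappa^2=\frac1n\sum_{j=1}^n\{Y_j-\rho(W_j)\}^2 .$$
This statistic comes from the influence function of the GLM plug-in estimator, with $\rho$ as the working mean in both arms. The margin $n^{-1/4}$ ensures that the level holds exactly.

**Lemma 1.** *For $n\ge n_0(\alpha)$ the prognostic test is valid for every score. In every scenario of $\mathcal S(K)$ its power is within $Cn^{-1/4}$ of $\Pi(\kappa^2(\rho))$, where*
$$\Pi(x)=\Phi\Big(\frac{h}{2\sqrt x}-z\Big).$$

The proof is in Appendix A. Since $1/K\le h\le K$, we have
$$-C\le\Pi'(x)\le-c\qquad(1/K\le x\le1).\tag{1}$$

## 4. Learning a prognostic score from a protocol

A **learner** is a possibly randomized map from $m$ control records to a score $\hat\rho$. Our learner replays the protocol on these records. It inserts a participant with covariates $w$ and a reference outcome drawn from $\nu_a$, and measures how the rejection probability responds. This defines a function $f(w)$.

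If the protocol is more powerful than the prognostic test with the current score $\rho$, then either $f$ is correlated with the residual $Y-\rho(W)$ or $\rho$ is miscalibrated. In both cases a boosting step (Friedman, 2001) improves the score. The main work is to construct $f$ with bounded norm from only $O(n)$ records.

### 4.1. Efficiency

**Theorem 2.** *Let $m\ge2n\ge4$. For every valid protocol with $n$ participants there is a learner using $m$ control records such that, in every scenario of $\mathcal S(K)$,*
$$\mathbb E\,\Pi(\kappa^2(\hat\rho))\ \ge\ \beta-C\varepsilon,$$
*where*
$$\varepsilon=\begin{cases}\dfrac nm+\dfrac{\sqrt{\log n}}{n^{1/4}}&\text{if the protocol is sequential},\\[3mm] \dfrac1{\log\min(m/n,\,n)}&\text{in general.}\end{cases}$$

The learner depends on the protocol, on $m$ and on $K,\nu_0,\nu_1$. It does not depend on the scenario. The theorem therefore applies even to a protocol tailored to a single distribution, and it does not require $\hat\rho$ to be close to $\mu$.

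By Lemma 1, a power deficit of order $\varepsilon$ is removed by a relative increase of order $\varepsilon$ in sample size, provided $\varepsilon$ is small. Thus a sequential protocol saves at most
$$C\big(n^2/m+n^{3/4}\sqrt{\log n}\big)$$
participants over prognostic adjustment.

A protocol may also use external data from any population. If it is valid for each value of those data, Theorem 2 applies conditionally on them. The learner then uses the same external data together with $m$ further control records.

The power that corresponds to the semiparametric efficiency bound is $\Pi(\sigma^2)$. Theorem 2 and (1) immediately give the following.

**Corollary 3.** *In every scenario where $\beta\ge\Pi(\sigma^2)-\eta$, with $\eta\ge0$, the learner of Theorem 2 satisfies $\mathbb E\|\hat\rho-\mu\|^2\le C(\eta+\varepsilon)$.*

Højbjerre-Frandsen et al. (2025) assume a consistent score in order to obtain efficiency. Corollary 3 is a converse. If any valid design and analysis is efficient uniformly over a class of scenarios, then a uniformly consistent score can be learned whenever $m/n\to\infty$.

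### 4.2. Practical implementation

**Computation.** In general our learner uses an exhaustive search. The search can be avoided for a binary endpoint when the alternative is specified, as it is in a power calculation.

**Proposition 4.** *Let the protocol be sequential, let $\mathcal Y=\{0,1\}$, and let $\nu_a$ be the point mass at $1-a$. Consider the scenarios of $\mathcal S(K)$ in which treatment switches a control outcome $y$ with probability $b(w,y)/\sqrt n$, for a known function $0\le b\le K$. For these scenarios the learner in Theorem 2 can be trained with $O(m^2)$ runs of the protocol, and its score evaluated with $O(m)$ runs.*

A constant risk ratio for the unfavourable outcome has this form. Hence a polynomial-time protocol yields a polynomial-time score.

**Prospective power.** The usual calculation gives $n=4\kappa^2\{z+\Phi^{-1}(\beta)\}^2/(\Psi_1-\Psi_0)^2$ for prognostic adjustment. Theorem 2 shows that, when $m/n$ is large, the best learnable prediction error also limits every competing protocol. A claim of substantially greater power implies that a better predictor of control outcomes can be learned.

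## 5. A high-dimensional example

Let $W\sim\mathcal N(0,I_p)$ with $p\ge n\ge16$, and let the outcome be binary. For a unit vector $\theta$, let the success probability be
$$\mu_\theta(w)=\tfrac12+\tfrac14\sin(\theta^\top w)$$
under control and $\mu_\theta(w)+n^{-1/2}$ under treatment. These scenarios belong to $\mathcal S(6)$ and have $h=1$. The unadjusted test has limiting power $\beta_0=\Phi(1-z)$. Below, averages are over uniformly distributed $\theta$, and $o(1)$ is uniform in $p\ge n$.

**Theorem 5.**

*(a) For every learner using $m$ records, the average of $\mathbb E\,\Pi(\kappa^2(\hat\rho))$ is at most $\beta_0+Cm/p$.*

*(b) There is a sequential protocol, valid for all large $n$, whose power is at least $\beta_0+c\sqrt{n/p}-o(1)$ for every $\theta$.*

*(c) For every integer $k\ge1$, every large $n$ and $m=kn$, there is a valid sequential protocol such that every learner has $\mathbb E\,\Pi(\kappa^2(\hat\rho))\le\beta-cn/m$ in some scenario of $\mathcal S(6)$.*

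Part (c) shows that the order $n/m$ in Theorem 2 is sharp. The protocol in (b) draws assignments from a latent Gaussian vector, a device used for covariate balance by Guo et al. (2025). Combining (a) with Theorem 2 at $m=\lceil2\sqrt{np}\rceil$ shows that its gain has the optimal order.

**Corollary 6.** *In this example, the largest average power of a valid sequential protocol lies between $\beta_0+c\sqrt{n/p}-o(1)$ and $\beta_0+C\sqrt{n/p}+o(1)$.*

A score trained on $n$ records gains at most order $n/p$. When historical data are scarce, design can therefore gain the square root of that amount.

## 6. Discussion

Known efficiency results justify prognostic adjustment when the score is consistent. Our results justify it without consistency. With enough historical controls relative to the trial size, the benefit of any valid design and analysis can be captured in one prespecified score. For sequential protocols, the worst-case remaining benefit has order exactly $n/m$ as $n\to\infty$ with $m/n$ fixed.

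There are several limitations. The $m$ records must come from the control population of the trial, although the prognostic test remains valid if they do not. Power is averaged over the training sample and compared at equal maximal sample size. We do not address savings in expected sample size from early stopping, or designs that choose whom to enrol. The constants are not optimized, and we have not evaluated the learner numerically. For protocols that see all covariates in advance we prove only a logarithmic rate, and we do not know whether $n/m$ holds there too.

## Appendix A. Level and power of the prognostic test

*Proof of Lemma 1.* Under the null, the summands $S_j\{Y_j-\rho(W_j)\}$ are i.i.d., centred and bounded by one. Let $s^2$ be their variance. If $s^2\le\alpha n^{-1/2}$, Chebyshev's inequality bounds the rejection probability by $\alpha$.

Otherwise put $x=n^{-1/4}/s\in[n^{-1/4},\alpha^{-1/2}]$. We have $\mathbb E(\hat\kappa-s)^2\le\operatorname{Var}(\hat\kappa^2)/s^2\le1/n$, so the event $z|\hat\kappa-s|>n^{-1/4}/2$ has probability at most $4z^2n^{-1/2}$. By the Berry–Esseen theorem, the rejection probability is at most
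$$1-\Phi(z+x/2)+\frac1{s\sqrt n}+\frac{4z^2}{\sqrt n}\le\alpha-cx+Cxn^{-1/4}.$$
These constants depend only on $\alpha$, so the bound is at most $\alpha$ for $n\ge n_0(\alpha)$.

In a scenario of $\mathcal S(K)$ the summands have mean $h/(2\sqrt n)$ and variance $\kappa^2(\rho)+O(n^{-1/2})$. The same inequalities give the power statement. ∎

## Appendix B. Supporting lemmas and proof of Theorem 2

We may assume that $n$ and $m/n$ exceed any given constant, since otherwise the theorem holds after enlarging $C$.

### B.1. A path from the alternative to the null

Fix a scenario and a score $\rho$, and write $\delta=\mu-\rho$ and $\kappa^2=\kappa^2(\rho)$. On the support of $q$ define, for $0\le\lambda\le K^2$,
$$k_a(w,y)=y-\rho(w)-\delta(w)\frac{\nu_a(y)}{q(y\mid w)},\qquad g_a^\lambda=au-\lambda s_ak_a,\qquad q_a^\lambda=\Big(1+\frac{g_a^\lambda}{\sqrt n}\Big)q .$$
Both $u$ and $k_a$ have mean zero under $q(\cdot\mid w)$, and $|g_a^\lambda|\le K_1:=3K^3$. Hence the $q_a^\lambda$ are outcome laws, and $\lambda=0$ gives the original scenario.

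Let $\bar\nu$ be the average of the means of $\nu_0$ and $\nu_1$, and put $\chi=\langle\rho-\bar\nu,\delta\rangle$. Under $q$ we have $\mathbb E[Y(Y-\rho)]=\kappa^2+\langle\rho,\delta\rangle$. Therefore, along the path,
$$\sqrt n(\Psi_1-\Psi_0)=h-2\lambda(\kappa^2+\chi).\tag{2}$$

Let $\beta(\lambda)$ be the rejection probability under $(q_0^\lambda,q_1^\lambda)$. The likelihood of the trial data, relative to using $q$ in both arms, is $\prod_j\{1+g^\lambda_{A_j}(W_j,Y_j)/\sqrt n\}$. Differentiating gives
$$-\beta'(\lambda)=\frac1{\sqrt n}\mathbb E\Big[T\sum_jS_j\tilde k_j\Big],\qquad \tilde k_j=\frac{k_{A_j}(W_j,Y_j)}{1+g^\lambda_{A_j}(W_j,Y_j)/\sqrt n}.\tag{3}$$
The expectation is taken under $\lambda$, and $\tilde k_j$ has mean zero given all covariates, the past and $A_j$.

We generate participants under $\lambda$ by editing control records. Put $\omega=K_1/\sqrt n\le1/2$. Independently of its values, a record $(W,Y)$ is flagged with probability $\omega$. If it is unflagged, set $Y(0)=Y(1)=Y$. If it is flagged, draw $Y(a)$ from $(1+g_a^\lambda/K_1)q$. Then $Y(a)$ has conditional law $q_a^\lambda$.

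A **unit** $O$ consists of $(W,Y(0),Y(1))$ and the flag. We write $[w,y]$ for the unflagged unit made from $(w,y)$. Define
$$\xi(O,a)=\frac{\delta(W)\,\nu_a(Y(a))}{(1-\omega)\,q(Y(a)\mid W)}\,\mathbf 1\{O\text{ unflagged}\}.$$
Then $|\xi|\le2K$, and for every bounded function $F$,
$$\mathbb E[F(O)\xi(O,a)\mid W]=\delta(W)\sum_y\nu_a(y)F([W,y]),\tag{4}$$
$$\sum_y\nu_a(y)F([W,y])^2\le2K\,\mathbb E[F(O)^2\mid W].\tag{5}$$
Let $\xi_j$ be the value of $\xi$ at the unit and arm of participant $j$. The variable $\tilde k_j+\xi_j$ is bounded by $C$, and
$$\tilde k_j+\xi_j=Y_j-\rho(W_j)+O(n^{-1/2})\quad\text{if the unit is unflagged.}\tag{6}$$

### B.2. Supporting lemmas

Let $\varphi$ be the standard normal density and $\mathcal I(b)=\varphi(\Phi^{-1}(b))$.

**Lemma 7.** *Let $N=N_n$ be the terminal value of a martingale with $N_0=0$ and increments bounded by $C/\sqrt n$. Suppose its predictable variation $\langle N\rangle_n$ exceeds $v\in[1/K,C]$ with probability at most $C/n$. Then every $T\in\{0,1\}$ satisfies*
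$$\mathbb E[TN]\le\sqrt v\,\mathcal I(\mathbb ET)+Cn^{-1/4}.$$

*Proof.* Stop the martingale at the last step at which its predictable variation is at most $v$. This changes $N$ by $O(n^{-1/2})$ in $L^1$, so we may assume $\langle N\rangle_n\le v$.

We use Lindeberg's method. For standard normal $G$, let $F(x,s)=\mathbb E(x+\sqrt sG-t)_+$. Uniformly in $x$ and $t$,
$$\partial_sF=\tfrac12\partial_x^2F,\qquad|\partial_x^3F|\le C/s,\qquad|\partial_s^2F|\le Cs^{-3/2}.$$
Put $v_j=v+n^{-1/4}-\langle N\rangle_j$, which is predictable and at least $n^{-1/4}$. Taylor expansion gives
$$\mathbb EF(N_j,v_j)\le\mathbb EF(N_{j-1},v_{j-1})+Cn^{-5/4}.$$
Summing, $\mathbb E(N-t)_+\le F(0,v)+Cn^{-1/4}$. Now use $\mathbb E[TN]\le t\,\mathbb ET+\mathbb E(N-t)_+$ with $t=\sqrt v\,\Phi^{-1}(1-\mathbb ET)$. The cases $\mathbb ET\in\{0,1\}$ are trivial. ∎

**Lemma 8.** *For a sequential protocol let $M=3n$ and $\varepsilon_0=n^{-1/4}$. For a general protocol let $R\ge6$ be an integer, $M=R^2n$ and $\varepsilon_0=n^{-1/4}+1/\log R$. There is a randomized map from the covariates and potential outcomes of $M$ units to a function $f(w)$. The map does not depend on the scenario, $\rho$ or $\lambda$. If the units are drawn independently under $\lambda$, then $\mathbb E\|f\|^2\le4K$ and*
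$$-\beta'(\lambda)\le\kappa\,\mathcal I(\beta(\lambda))+|e(\lambda)|+C\varepsilon_0,\qquad e(\lambda):=\mathbb E\langle f,\delta\rangle.\tag{7}$$

*Proof for sequential protocols.* Let $\mathcal F_j=\sigma(U,O_1,\dots,O_j)$ and $X_j=S_j(\tilde k_j+\xi_j)$. Put $m_j=\mathbb E[X_j\mid\mathcal F_{j-1}]=\mathbb E[S_j\xi_j\mid\mathcal F_{j-1}]$. By (3),
$$-\beta'(\lambda)=\mathbb E[TN]-\mathbb E[TN'],\qquad N=\sum_j\frac{X_j-m_j}{\sqrt n},\quad N'=\sum_j\frac{S_j\xi_j-m_j}{\sqrt n}.$$
By (6), $\mathbb E[X_j^2\mid\mathcal F_{j-1}]\le\kappa^2+Cn^{-1/2}$. Lemma 7 therefore gives $\mathbb E[TN]\le\kappa\,\mathcal I(\beta(\lambda))+C\varepsilon_0$. With $H_j=\mathbb E[T\mid\mathcal F_j]$,
$$\mathbb E[TN']=\frac1{\sqrt n}\sum_j\mathbb E[(H_j-H_{j-1})S_j\xi_j].\tag{8}$$

*Construction of $f$.* Draw a seed $U$, a uniform $J\in\{1,\dots,n\}$ and outcomes $y_a\sim\nu_a$. Take units $O_1,\dots,O_J$ and a separate reservoir of $2n$ units. Draw $n$ independent ordered samples $\mathbf O^{(1)},\dots,\mathbf O^{(n)}$ from the reservoir, each of size $n-J$ and without replacement. Let $a(w)$ be the arm that the protocol assigns to a participant with covariates $w$ who arrives after $O_{<J}$. Regarding $T$ as a function of the $n$ units, set
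$$f(w)=\frac{s_{a(w)}}{\sqrt n}\sum_{l=1}^n\Big\{T\big(O_{<J},[w,y_{a(w)}],\mathbf O^{(l)}\big)-T\big(O_{<J},O_J,\mathbf O^{(l)}\big)\Big\}.$$
Each $\mathbf O^{(l)}$ is marginally an i.i.d. sample. Hence (4) and (8) give $e(\lambda)=\mathbb E[TN']$, which proves (7).

*The norm of $f$.* Let $O'$ be a fresh unit, let $D(\mathbf O)=T(O_{<J},O',\mathbf O)-T(O_{<J},O_J,\mathbf O)$, and let $\bar D$ be the average of $D$ over all ordered samples from the reservoir. The average over the $n$ drawn samples has conditional mean $\bar D$ and conditional variance at most $1/n$. By (5),
$$\mathbb E\|f\|^2\le2K\,(1+n\,\mathbb E\bar D^2).$$

Fix $U$ and $J=j$, and let $T=\sum_{B\subseteq\{1,\dots,n\}}T_B$ be the Hoeffding decomposition. Given $O_{\le j}$ and $O'$, consider the part of $D$ that has order $r$ in the last $n-j$ units. It is a sum of $\binom{n-j}r$ orthogonal terms. Averaging turns it into a degenerate U-statistic of order $r$ in $2n$ units, whose kernel is the symmetrized sum of these terms. By Cauchy–Schwarz, its second moment is multiplied by at most $\binom{n-j}r/\binom{2n}r\le2^{-r}$. Different orders remain orthogonal, and components $T_B$ with $j\notin B$ cancel in $D$. Therefore
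$$\mathbb E[\bar D^2\mid U,J=j]\le2\sum_{B\ni j}2^{-|B\cap\{j+1,\dots,n\}|}\,\mathbb E[T_B^2\mid U].$$
For each $B$, the weights sum to at most $2$ over $j\in B$. Thus $n\,\mathbb E\bar D^2\le4\,\mathbb E\operatorname{Var}(T\mid U)\le1$, and $\mathbb E\|f\|^2\le4K$. ∎

*Proof for general protocols.* Early assignments can now reveal later covariates, so we work inside a finite pool $O_1,\dots,O_M$. Select indices $I_1,\dots,I_n$ uniformly without replacement and run the protocol on the selected units. In this proof $W_i$ denotes the covariates of pool unit $i$. Define
$$\mathcal G_j=\sigma\big(U,O_1,\dots,O_M,(I_l,A_l)_{l\le j}\big),\qquad \mathcal F_j=\sigma\big(U,W_1,\dots,W_M,(I_l,A_l,O_{I_l})_{l\le j}\big),$$
and let $r_j(i,a)=P(I_j=i,A_j=a\mid\mathcal G_{j-1})$.

The first $j$ assignments depend on outcomes only through the units $I_1,\dots,I_{j-1}$. Hence $r_j$ is $\mathcal F_{j-1}$-measurable. For the same reason, given $(\mathcal F_{j-1},I_j,A_j)$, all other units retain their original conditional laws given their covariates.

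Call $i$ *conspicuous* at step $j$ if $r_j(i,0)+r_j(i,1)>R/M$. Let $\bar r_j$ equal $r_j$ with the conspicuous indices set to zero, and let $\iota_j$ indicate that $I_j$ is not conspicuous at step $j$. Put $X_j=S_j(\tilde k_j+\iota_j\xi_j)$ and
$$m_j=\mathbb E[X_j\mid\mathcal F_{j-1}]=\sum_{i,a}\bar r_j(i,a)s_a\delta(W_i),\qquad m_j^*=\mathbb E[\iota_jS_j\xi_j\mid\mathcal G_{j-1}]=\sum_{i,a}\bar r_j(i,a)s_a\xi(O_i,a).$$
By (3), $-\beta'(\lambda)=\mathbb E[T(N-N'-N'')]$, where
$$N=\sum_j\frac{X_j-m_j}{\sqrt n},\qquad N'=\sum_j\frac{\iota_jS_j\xi_j-m_j^*}{\sqrt n},\qquad N''=\sum_j\frac{m_j^*-m_j}{\sqrt n}.$$

*The term $N$.* Fix the pool, the seed and a candidate assignment vector in $\{0,1\}^n$. The conspicuous set at step $j$ is then a function of $I_{<j}$, taken to be empty for impossible histories. It has at most $M/R$ elements, so $I_j$ falls in it with conditional probability at most $2/R$. A union bound over assignment vectors and sets of steps gives
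$$P\Big(\sum_j(1-\iota_j)\ge\ell\Big)\le4^n(2/R)^\ell .$$
This is at most $e^{-n}$ for $\ell=\lceil3n/\log(R/2)\rceil$.

The selected units are i.i.d. By (6) and Hoeffding's inequality, $n^{-1}\sum_jX_j^2\le\kappa^2+C\varepsilon_0$ with probability at least $1-C/n$. Azuma's inequality gives the same bound for $n^{-1}\sum_j\mathbb E[X_j^2\mid\mathcal F_{j-1}]$. Lemma 7 now yields $\mathbb E[TN]\le\kappa\,\mathcal I(\beta(\lambda))+C\varepsilon_0$.

*The term $N''$.* Write $\sqrt nN''=\sum_iZ_i$, where
$$Z_i=\sum_a\Lambda_i(a)s_a\{\xi(O_i,a)-\delta(W_i)\},\qquad\Lambda_i(a)=\sum_j\bar r_j(i,a).$$
The weights $\Lambda_i(a)$ do not involve the outcomes or flag of unit $i$, because $r_j(i,a)=0$ after $i$ has been selected. For $l\ne i$, on the event that $i$ is selected after $l$ or not at all, $Z_l$ does not involve them either. Integrating out unit $i$ with (4), and exchanging $i$ and $l$ on the complementary event, gives $\mathbb E[Z_iZ_l]=0$.

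Also $\sum_a\Lambda_i(a)\le nR/M=1/R$ and $\sum_{i,a}\Lambda_i(a)\le n$. Hence $\mathbb E(N'')^2\le C/R$, and $|\mathbb E[TN'']|\le C\varepsilon_0$.

*The term $N'$.* Let $H_j=\mathbb E[T\mid\mathcal G_j]$ and
$$V_i(a)=\frac{Ms_a}{\sqrt n}\sum_j\mathbb E\big[(H_j-H_{j-1})\,\iota_j\mathbf 1\{I_j=i,A_j=a\}\,\big|\,O_1,\dots,O_M\big].$$
This is a known function of the pool, since the expectations involve only the seed and the selection. As in (8), and by symmetry among the pool units,
$$\mathbb E[TN']=\frac1M\sum_{i,a}\mathbb E[V_i(a)\xi(O_i,a)]=\sum_a\mathbb E[V_1(a)\xi(O_1,a)].$$
Each unit is selected with probability $n/M$. Cauchy–Schwarz therefore gives
$$\frac1M\sum_{i,a}V_i(a)^2\le\sum_j\mathbb E[(H_j-H_{j-1})^2\mid O_1,\dots,O_M]\le\frac14 .$$
Define $f(w)=\sum_{a,y}\nu_a(y)\,V_1(a)\big|_{O_1=[w,y]}$. By (4), $e(\lambda)=\mathbb E[TN']$. By (5), $\mathbb E\|f\|^2\le4K\sum_a\mathbb EV_1(a)^2\le K$. ∎

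**Lemma 9.** *Let $\gamma(\rho)^2=\chi^2+K^{-2}\int_0^{K^2}e(\lambda)^2\,d\lambda$. For a valid protocol and every score,*
$$\beta\le\Pi(\kappa^2(\rho))+C_0\{\gamma(\rho)+\varepsilon_0\},$$
*where $C_0$ depends only on $K$ and $\alpha$.*

*Proof.* We may assume that $\gamma+\varepsilon_0$ is below a small constant, and in particular that $|\chi|\le1/(2K)$. Then $\lambda_0=h/\{2(\kappa^2+\chi)\}$ lies in $(0,K^2]$. By (2) the null hypothesis holds at $\lambda_0$, so $\beta(\lambda_0)\le\alpha$.

Let $\zeta(\lambda)$ be $\Phi^{-1}(\beta(\lambda))$ truncated to the interval $[-z,\lambda_0\kappa-z+1]$. On this interval $\varphi\ge c$. Hence (7) gives $-\zeta'\le\kappa+C(|e|+\varepsilon_0)$ almost everywhere. Since $\zeta(\lambda_0)=-z$,
$$\zeta(0)\le\lambda_0\kappa-z+C(\gamma+\varepsilon_0).$$
This is below the upper truncation point, so it also bounds $\Phi^{-1}(\beta)$. Finally, $\lambda_0\kappa\le h/(2\kappa)+C|\chi|$. ∎

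### B.3. Proof of Theorem 2

**The learner.** Start from $\rho_0\equiv1/2$ and perform $L=\lfloor m/(M+n)\rfloor$ rounds, each with $M+n$ fresh records. A round updates $\rho$ as follows.

1. Consider every way of turning the first $M$ records into units by giving arbitrary potential outcomes to at most $2\omega M$ of them and leaving the rest unedited. List the resulting functions $f$ from Lemma 8, using common auxiliary randomness. Add $\rho-\bar\nu$ to the list.
2. For each listed $f$ and each $\eta\in[-1,1]\cap n^{-1}\mathbb Z$, let $\rho'$ be $\rho+\eta f$ truncated to $[0,1]$, and put $d=\rho'-\rho$.
3. Return the candidate $\rho^+$ that minimizes the average $\ell_n(d)$ of $2d(W)^2-2d(W)\{Y-\rho(W)\}$ over the remaining $n$ records.

None of these steps uses the unknown scenario.

**One round.** We will have $M\le n^2$, so the logarithm of the number of candidates is at most $CMn^{-1/2}\log n$. Put $\varepsilon_1=Mn^{-3/2}\log n$.

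Condition on $\rho$ and the list. The summands in step 3 are bounded by $4|d(W)|$ and have mean $\ell(d)=2\|d\|^2-2\langle d,\delta\rangle$. By Bernstein's inequality and a union bound,
$$\Xi:=\max_d\big(|\ell_n(d)-\ell(d)|-\|d\|^2\big)_+\quad\text{satisfies}\quad\mathbb E\,\Xi\le C\varepsilon_1 .$$
Let $d^+=\rho^+-\rho$. For every candidate $d$,
$$\kappa^2(\rho^+)-\kappa^2(\rho)=\ell(d^+)-\|d^+\|^2\le\ell_n(d)+\Xi\le3\|d\|^2-2\langle d,\delta\rangle+2\Xi .$$
Truncation increases neither $\|d\|$ nor the prediction error. Hence, for every listed $f$ and every grid value $\eta$,
$$G:=\kappa^2(\rho)-\kappa^2(\rho^+)+2\Xi\ \ge\ 2\eta\langle f,\delta\rangle-3\eta^2\|f\|^2 .\tag{9}$$
Taking $\eta=0$ shows that $G\ge0$.

Now fix $\lambda$ and, for the analysis only, edit the $M$ records as in Section B.1. More than $2\omega M$ records are flagged with probability at most $e^{-\sqrt n}$. Outside that event the resulting $f$ is on the list. Apply (9) with the grid point nearest to $e(\lambda)/(12K)$, and use $G\ge0$ on the exceptional event. Since $\mathbb E\|f\|^2\le4K$,
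$$\mathbb E[G\mid\rho]\ge\frac{e(\lambda)^2}{12K}-\frac C{n^2}.$$
The function $\rho-\bar\nu$ gives the same bound with $\chi$ in place of $e(\lambda)$. Averaging these bounds, $\mathbb E[G\mid\rho]\ge c\gamma(\rho)^2-Cn^{-2}$.

By (1) and $G\ge0$, we have $\Pi(\kappa^2(\rho^+))-\Pi(\kappa^2(\rho))\ge cG-C\Xi$. Therefore
$$\mathbb E[\Pi(\kappa^2(\rho^+))\mid\rho]\ge\Pi(\kappa^2(\rho))+c\gamma(\rho)^2-C\varepsilon_1 .\tag{10}$$

**Iteration.** Let $x_t=\beta-C_0\varepsilon_0-\mathbb E\,\Pi(\kappa^2(\rho_t))\le1$. Lemma 9 gives $x_t\le C_0\,\mathbb E\gamma(\rho_t)$. By (10) and Jensen's inequality,
$$x_{t+1}\le x_t-c\,(x_t)_+^2+C\varepsilon_1,$$
where we may take $c\le1/2$ and assume $C\varepsilon_1\le c$. Put $y_t=x_t-\sqrt{C\varepsilon_1/c}$. If $y_t\le0$ then $y_{t+1}\le0$, because $x-cx_+^2$ is increasing for $x\le1$. If $y_t>0$ then $y_{t+1}\le y_t-cy_t^2$. Thus $y_L\le1/(cL)$, and $\hat\rho=\rho_L$ satisfies
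$$\beta-\mathbb E\,\Pi(\kappa^2(\hat\rho))\le C\big(1/L+\varepsilon_0+\sqrt{\varepsilon_1}\big).$$

For a sequential protocol, $L=\lfloor m/(4n)\rfloor$ and $\varepsilon_1=3n^{-1/2}\log n$, which gives the first rate. In general take $R=\lfloor\min(m/n,n)^{1/8}\rfloor$. Then $L\ge R$ and $\varepsilon_1\le n^{-1/4}\log n$, which gives the second. ∎

### B.4. Proof of Proposition 4

With these $\nu_a$, the signed measure $-s_1k_1q$ moves mass $(1-\rho)\mu$ from outcome $1$ to outcome $0$. Likewise $-s_0k_0q$ moves mass $\rho(1-\mu)$ from $0$ to $1$. So $q_a^\lambda$ arises by switching the control outcome $y$ with probability $t_a(w,y)/\sqrt n$, where
$$t_a(w,y)=a\,b(w,y)+\lambda\big(s_a\{y-\rho(w)\}\big)_+\le K_1$$
is known.

For a flagged record, obtain $Y(a)$ by switching $Y$ with probability $t_a/K_1$. The potential outcomes have the correct conditional laws and (4)–(6) still hold. Nothing else about the edits was used in Lemma 8.

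In step 1 the learner can now draw $\lambda$ uniformly from $[0,K^2]$, perform these edits, and list only the resulting $f$ and $\rho-\bar\nu$. Averaging the bound from (9) over $\lambda$ again gives (10). Evaluating one $f$ takes $O(n)$ runs of the protocol, so evaluating a score takes $O(Ln)=O(m)$ runs. Training evaluates a score at each of at most $m$ records. ∎

## Appendix C. Proof of Theorem 5

### C.1. The bound for learners

Let $\hat g=(\hat\rho-\frac12)/\|\hat\rho-\frac12\|$, or zero if the denominator vanishes. Completing the square gives
$$\kappa^2(\hat\rho)\ge\tfrac14-\langle\hat g,\mu_\theta-\tfrac12\rangle^2 .$$
For fixed $g$ with $\|g\|\le1$, the function $F_g(\theta)=\langle g,\mu_\theta-\frac12\rangle$ is odd and $1$-Lipschitz. Lévy's concentration inequality on the sphere gives $\mathbb E\exp(cpF_g^2)\le2$.

The covariates are independent of $\theta$ and the outcomes are binary, so the mutual information between $\theta$ and $\hat g$ is at most $m\log2$. The Donsker–Varadhan inequality gives $cp\,\mathbb EF_{\hat g}(\theta)^2\le(m+1)\log2$. Part (a) follows from (1).

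### C.2. The protocol

Let $\Gamma_{ij}=-W_i^\top W_j/(10\sqrt{np})$ for $i\ne j$, and $\Gamma_{ii}=0$. Define
$$\mathcal E=\Big\{\|\Gamma\|_{\rm op}\le\tfrac12,\ \max_{i,j}|\Gamma_{ij}|\le n^{-1/4}\Big\}.$$
The trial stops without rejecting as soon as a leading submatrix of $\Gamma$ violates these bounds. Otherwise it generates $G\sim\mathcal N(0,I_n+\Gamma)$ one coordinate at a time by Cholesky factorization. Coordinate $j$ requires only $W_1,\dots,W_j$. Given $G$, the signs $S_j$ are independent with means $\sin G_j$.

Given the covariates, the signs have mean zero and covariance $I_n+\Omega$, where $\Omega_{ij}=e^{-1}\sinh\Gamma_{ij}$. With $\tilde Y_j=Y_j-\frac12$, put
$$Z=\frac1{\sqrt n}\sum_jS_j\tilde Y_j,\qquad\hat V=\frac14+\frac1n\sum_{i\ne j}\Omega_{ij}(1-\Omega_{ij}S_iS_j)\tilde Y_i\tilde Y_j .$$
Reject if $\mathcal E$ holds and $Z>(z+\eta_n)\sqrt{\max(\hat V,1/8)}$, where $\eta_n\to0$ is chosen below.

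On $\mathcal E$, each row of $\Gamma$ has Euclidean norm at most $1/2$. Bounding operator norms by row sums shows that $\|\Omega-\Gamma/e\|_{\rm op}\le Cn^{-1/4}$ and that the matrix $(\Omega_{ij}^2)$ has bounded operator norm.

### C.3. Conditional behaviour

Consider any distribution of the participants, and condition on a table of covariates and potential outcomes in $\mathcal E$. All bounds here are uniform over such tables. Write $\tilde Y_j=x_j+S_jd_j$, where
$$x_j=\tfrac12\{Y_j(1)+Y_j(0)-1\},\qquad d_j=\tfrac12\{Y_j(1)-Y_j(0)\},\qquad x_j^2+d_j^2=\tfrac14 .$$
Then $Z=n^{-1/2}\sum_jS_jx_j+n^{-1/2}\sum_jd_j$. The first term has variance $v=x^\top(I_n+\Omega)x/n$.

*The variance estimator.* For $i\ne j$,
$$\mathbb E[\tilde Y_i\tilde Y_j]=x_ix_j+\Omega_{ij}d_id_j,\qquad\mathbb E[S_iS_j\tilde Y_i\tilde Y_j]=\Omega_{ij}x_ix_j+d_id_j .$$
Hence $\mathbb E\hat V=v+n^{-1}\sum_jd_j^2+O(n^{-1/4})$.

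Up to a constant, $n\hat V=b^\top S+S^\top BS$, where $\|b\|\le C\sqrt n$, $\|B\|_{\rm op}\le C$ and $B$ has zero diagonal. Its variance given $G$ is $O(n)$. Its mean given $G$ is $C\sqrt n$-Lipschitz in $G$, and so has variance $O(n)$ by the Gaussian Poincaré inequality. Thus $\operatorname{Var}\hat V=O(1/n)$.

*Normality.* Let $F=n^{-1/2}\sum_jx_j\sin G_j$ and $Q=n^{-1}\sum_jx_j^2\cos^2G_j$. For fixed $t$,
$$\mathbb E\Big[\exp\Big(\frac{it}{\sqrt n}\sum_jS_jx_j\Big)\,\Big|\,G\Big]=\exp(itF-t^2Q/2)+O(n^{-1/2}).$$
The Poincaré inequality gives $\operatorname{Var}Q=O(1/n)$.

By Chatterjee (2009, Theorem 2.2), a smooth function $F$ of a standard Gaussian vector is within total variation distance
$$\frac{2\sqrt5\,(\mathbb E\|\nabla F\|^4)^{1/4}\,(\mathbb E\|\nabla^2F\|_{\rm op}^4)^{1/4}}{\operatorname{Var}F}$$
of the normal law with the same mean and variance. Here the numerator is $O(n^{-1/2})$. So $F$ is asymptotically normal if $\operatorname{Var}F\ge n^{-1/4}$, and is negligible otherwise. Since $\operatorname{Var}F+\mathbb EQ=v$, the law of $n^{-1/2}\sum_jS_jx_j$ is within $o(1)$ of $\mathcal N(0,v)$ in Lévy distance.

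### C.4. Validity and power

If two tables in $\mathcal E$ differ in $r$ participants, their values of $v$ differ by at most $C\sqrt{r/n}$. Indeed, their matrices $\Omega$ have bounded norm and agree on the common participants. By the bounded differences inequality, any two sets of tables with probability at least $1/n$ are within Hamming distance $C\sqrt{n\log n}$. Apply this to the lower and upper tails of $v$ within $\mathcal E$. It yields a number $v_0$, depending on the distribution, such that
$$P(\mathcal E,\ |v-v_0|>n^{-1/5})\le2/n$$
for all large $n$.

Under the null, the $d_j$ are i.i.d., bounded and centred. Put $V=v_0+\mathbb Ed_1^2$. Use a fixed $\eta>0$ in place of $\eta_n$. By Section C.3 and the central limit theorem, the rejection probability is at most
$$P\Big(\mathcal N(0,V)>(z+\eta)\sqrt{\max(V,1/8)}\Big)+o(1)\le1-\Phi(z+\eta)+o(1),$$
uniformly over null distributions and $p$. If $\eta_n\to0$ slowly enough, the protocol is therefore valid for all large $n$.

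Now take the scenario indexed by $\theta$. The singular values of the $n\times p$ Gaussian covariate matrix lie in $\sqrt p\pm1.1\sqrt n$ with probability tending to one. The entries of its Gram matrix are uniformly within $O_P(\sqrt{p\log n})$ of their means. Since $p\ge n$, it follows that $P(\mathcal E)\to1$.

Gaussian integration by parts gives $\mathbb E[x_1W_1]=e^{-1/2}\theta/4$. The U-statistic $x^\top\Gamma x/n$ thus has mean $-\sqrt{n/p}/(160e)+o(1)$, and its variance is $O(1/n)$. Consequently $\hat V=V+o_P(1)$ and $Z$ is asymptotically $\mathcal N(\frac12,V)$, with
$$V=\frac14-\frac{\sqrt{n/p}}{160e^2}+o(1).$$
The power is $\Phi\big(1/(2\sqrt V)-z\big)+o(1)$, which proves (b).

For (c), take $p=B^2k^2n$ with $B$ a large integer constant. By (a) and (b), the average power deficit of any learner is at least
$$\frac c{Bk}-\frac C{B^2k}-o(1).$$
For large $B$ and all sufficiently large $n$, this exceeds a constant multiple of $1/k=n/m$. Some $\theta$ has a deficit at least as large as the average. ∎
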